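# One light body makes planar gravitational scattering surjective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take any $n\ge2$ masses in the plane and add one sufficiently light body. We prove that in the resulting Newtonian $(n+1)$-body problem, any two collision-free asymptotic velocities of equal energy are joined by a scattering orbit, with binary collisions regularized. For every incoming velocity, the collision-free orbits reach an open set of outgoing velocities of full measure. This answers Montgomery's question "Does a scattered beam have a dense image?" affirmatively in the plane, for an open set of masses and every number of bodies.

## 1. Introduction

Consider the Newtonian $N$-body problem with centre of mass at the origin, and let $|\cdot|$ be the mass norm. A motion $q$ is *bi-hyperbolic* if $\dot q(t)\to a_\pm$ as $t\to\pm\infty$, where $a_\pm$ are *collision-free*: their $N$ components are distinct. Conservation of energy gives $|a_-|=|a_+|$. The scattering problem asks which pairs $(a_-,a_+)$ occur.

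Maderna and Venturelli posed this problem in [MV1, Question 2] and [MV2, §6]. Whether the image of a fixed $a_-$ is dense is the fourth of Montgomery's *Four Open Questions* [Mon]. The best previous results are the following.

- Either $a_-$ or $a_+$ can be prescribed, together with an initial configuration (Maderna–Venturelli [MV2]; see also Polimeni–Terracini [PT]).
- For generic $a_-$, the set of attainable $a_+$ has nonempty interior (Duignan–Moeckel–Montgomery–Yu [DMMY]).
- All pairs occur for planar strong-force potentials $r^{-\alpha}$, $\alpha\ge2$, for which collisions have infinite action (Lie–Yu [LY]).
- There are results for the isosceles problem [Moe], the restricted problem [CY], and fixed centres [KK].

For Newton's potential, even the density of the set of attainable *pairs* in the three-body problem is recorded as unknown in [MV3].

**Theorem 1.** Let $n\ge2$ and $m_1,\dots,m_n>0$. There is $\varepsilon_0>0$, locally uniform in these masses, such that the planar Newtonian problem with masses $m_0,m_1,\dots,m_n$ and $0<m_0<\varepsilon_0$ has the following properties.

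**(a)** For all collision-free $a_-,a_+$ with $|a_-|=|a_+|$, there is a motion with $\dot q(\pm\infty)=a_\pm$. It has at most finitely many collisions. They are binary, involve body $0$, and are regularized in the sense of Levi-Civita.

**(b)** For every collision-free $a_-$, the velocities $a_+$ attained by collision-free motions include an open subset of full measure of the sphere $|a_+|=|a_-|$. In particular, every beam has dense image.

The threshold $\varepsilon_0$ does not depend on $a_\pm$. The velocities may be arbitrarily close to the collision set, and the light body may bring in or carry off any fraction of the energy. The proof gives no explicit $\varepsilon_0$. The spatial problem and the case with no light body remain open.

**Method.** Our starting point is the work of Assouline and Mazzucchelli [AM], who use Busemann functions and a uniform Marchal theorem to exclude entire global minimizers of the action. We use the same two tools to construct entire *local* minimizers.

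The action with both asymptotic velocities prescribed is unbounded below when $a_-\neq a_+$. A topological constraint can bound it, but may then force a total collision. We require the light body to shuttle about $m_0^{-1/2}$ times between pairs of heavy bodies. As $m_0\to0$, the number of trips becomes a continuous phase. A total phase greater than $\pi$ makes the action coercive (Lemma 3.2). The key estimate, Lemma 3.1, shows that for all heavy masses such a phase is still cheaper than a total collision.

Several ideas are borrowed. The renormalized action comes from [PT], and the Hölder estimate is in the spirit of [Mad, AM]. A threshold $\pi$ for coercivity also appears in [LY]. The branched double cover is standard for fixed centres [KK], and the genericity argument in Proposition 3.3 follows Mañé [Mañ]. Shuttling bodies are familiar from Fermi acceleration and from noncollision singularities [X].

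Besides Pontryagin's maximum principle, we use three known results.

**(M)** *Marchal's theorem* [Mar, Ch, FT]. A minimizer of the Newtonian action with fixed endpoints and fixed time has no collision at interior times.

**(S)** *Sundman's asymptotics* [W, Ch. V]. Let $x(t)$ be a solution, with potential $U$, that leaves total collision at $t=0$. Put $r=(9t^2/2)^{1/3}$. Then $|x|^2/r^2$ and $rU(x)$ tend to the same positive finite limit as $t\to0$.

**(C)** *Chazy asymptotics* [DMMY, Theorem 3.1 and §4]. The initial conditions of future-hyperbolic motions form an open set. On it, $a_+$ is analytic and $\dot q-a_+=O(1/t)$ locally uniformly. The initial conditions with a given $a_+$ form an analytic manifold whose dimension is that of configuration space. The same holds in the past.

## 2. The variational setting

We identify the plane with $\mathbb C$ and call bodies $1,\dots,n$ *heavy*. Put $\varepsilon=m_0\le1$ and $M=\sum_{i\ge1}m_i$. Let $x\in E=\{x\in\mathbb C^n:\sum m_ix_i=0\}$ and $z\in\mathbb C$ be the positions of the heavy bodies and of the light body, relative to the heavy centre of mass.

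For a pair $e=(i,j)$ of heavy bodies, write $x_e=x_j-x_i$, $r_e=|x_e|$ and $\mu_e=m_im_j/M$. Then $|x|^2=\sum m_i|x_i|^2=\sum_e\mu_er_e^2$. Set
$$\sigma=\sqrt{\varepsilon M/(M+\varepsilon)},\qquad y=\sigma z,\qquad q=(x,y).$$
The mass norm is $|q|^2=|x|^2+|y|^2$, and the potential is
$$W(q)=U(x)+\varepsilon\sum_i\frac{m_i}{|z-x_i|},\qquad U(x)=\sum_{e=(i,j)}\frac{m_im_j}{r_e}.$$
By scaling we assume $|a_\pm|=1$, so the energy is $\frac12$. We use three actions:
$$A(q)=\int\tfrac12|\dot q|^2+W+\tfrac12,\qquad A_0(q)=\int\tfrac12|\dot q|^2+U+\tfrac12,\qquad H(x)=\int\tfrac12|\dot x|^2+U.$$
All paths are locally $H^1$. Constants $C,c>0$ never depend on $\varepsilon$.

**Lemma 2.1.** Let $q=(x,y)$ be a path on $[0,\tau]$. There is a path $q'$ with the same endpoints such that
$$\int\tfrac12|\dot q'|^2+W(q')\le\int\tfrac12|\dot q|^2+C\tau^{1/3}.$$
The same holds for any subsystem. There is also a path $y'$, with the same endpoints as $y$, such that $A(x,y')\le A_0(x,y)+C\varepsilon\tau^{1/3}$.

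*Proof.* Add $\min(t,\tau-t)^{2/3}Z_i$ to the position of body $i$, where the $Z_i$ are independent and uniform in the unit disc. The cross terms in the kinetic energy have mean zero, and $\mathbb E\,|p+\rho Z_i|^{-1}\le2/\rho$ for all $p\in\mathbb C$. Take expectations. Recentring only lowers the kinetic energy. For the last assertion, move only body $0$. ∎

### Busemann functions

Let $b$ be a collision-free unit vector. A *$b$-tail* is a path on $[0,\infty)$ with $\dot q-b\in L^2$. Define
$$J_b(q)=\int_0^\infty\Big(\tfrac12|\dot q-b|^2+W(q)-\frac{W(b)}{1+t}\Big)dt.$$
Write $q=(1+t)b+\psi$. The inequality $|p+p'|^{-1}\ge|p|^{-1}-|p'||p|^{-2}$ gives
$$W(q)-\frac{W(b)}{1+t}\ge-C_{b,\varepsilon}\,\frac{|\psi(0)|+\sqrt t\,\|\dot\psi\|_2}{(1+t)^2}.$$
So $J_b$ takes values in $(-\infty,\infty]$ and is coercive when $q(0)$ is bounded. By Fatou's lemma it is weakly lower semicontinuous. It therefore attains a minimum $j_b(\xi)$ over the tails starting at $\xi$, and this minimum is finite by Lemma 2.1. We call the minimizers *rays*. Put
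$$w_b=j_b-j_b(0),\qquad u_b=w_b-\langle b,\cdot\rangle,\qquad D_b(q)=J_b(q)-j_b(q(0))\ge0 .$$
The *defect* of a path on $[s,t]$ is
$$A(q|_{[s,t]})+u_b(q(t))-u_b(q(s))=\int_s^t\big(\tfrac12|\dot q-b|^2+W\big)+w_b(q(t))-w_b(q(s)).\tag{1}$$

**Lemma 2.2.** The following hold, with $C$ independent of $b$ and $\varepsilon$.

(a) Defects are nonnegative. For a tail, $D_b(q)$ equals the defect on $[0,t]$ plus $D_b(q(t+\cdot))$. In particular, rays have zero defect.

(b) $|w_b(\xi)-w_b(\xi')|\le C|\xi-\xi'|^{1/2}$.

(c) A path with defect at most $D$ on an interval of length $\tau$ satisfies
$$\int\big(\tfrac12|\dot q-b|^2+W\big)\le C(1+D+\sqrt\tau).\tag{2}$$

*Proof.* (a) Splitting the integral gives $J_b(q)=\int_0^t(\frac12|\dot q-b|^2+W)+J_b(q(t+\cdot))$, which is the stated identity. For nonnegativity, append a ray to the given path.

(b) Let $q$ be a ray from $\xi$, and let $V_\tau$ be its mean velocity on $[0,\tau]$. Comparing $q$ with the path that Lemma 2.1 produces from the chord gives $\int_0^\tau|\dot q-V_\tau|^2\le C\tau^{1/3}$. Hence $|V_\tau-V_{2\tau}|\le C\tau^{-1/3}$. Since $V_\tau\to b$, summation yields
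$$|q(\tau)-\xi-\tau b|\le C\tau^{2/3}.$$
Take $\tau=|\xi-\xi'|^{3/2}$. Replace $q|_{[0,\tau]}$ by the path that Lemma 2.1 produces from the chord joining $\xi'$ to $q(\tau)$. This increases $J_b$ by at most $C\tau^{1/3}$.

(c) Call the integral $I$. By (1) and (b), $I\le D+C(\tau+\sqrt{2\tau I})^{1/2}$, which implies (2). ∎

### A stable form of Marchal's theorem

**Lemma 2.3.** For each $K_0$ there are $\delta,\eta_0>0$ with the following property. Let $x:[-1,1]\to E$ satisfy $H(x)\le K_0$. Suppose that for every $\tau\in(0,1]$, the action $H(x|_{[-\tau,\tau]})$ exceeds the fixed-end minimum by at most $\eta_0+K_0\sqrt\tau$. Then $r_e(0)\ge2\delta$ for all $e$.

*Proof.* Otherwise there are such paths $x^k$, with errors $\eta_k\to0$ in place of $\eta_0$, and a pair $e$ with $r^k_e(0)\to0$. Choose dyadic $\tau_k\to0$ so slowly that $\eta_k\tau_k^{-1/3}\to0$ and $r_e^k(0)\tau_k^{-2/3}\to0$.

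Let $V_\tau$ be the mean velocity on $[-\tau,\tau]$. For $\tau_k\le\tau\le1$, Lemma 2.1 gives $\int_{-\tau}^\tau(|\dot x^k-V_\tau|^2+U)\le C\tau^{1/3}$. Dyadic summation gives $|V_{\tau_k}|\le C\tau_k^{-1/3}$. So the rescaled paths $\tau_k^{-2/3}x^k(\tau_kt)$, $|t|\le1$, have bounded action, and their excess over the minimum tends to zero.

Translate them so that one member of $e$ is at the origin at time $0$. Along a subsequence, each body either converges uniformly, and weakly in $H^1$, or tends uniformly to infinity. The limit path of the convergent bodies has a collision at time $0$. By (M), this subsystem has a strictly cheaper path with the same endpoints.

Compress the cheaper path slightly in time, join it to the actual endpoints using Lemma 2.1, and substitute it for the convergent bodies. Its interaction with the other bodies tends to zero. By lower semicontinuity, the substitution lowers the action by a fixed amount for large $k$. This is a contradiction. ∎

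### The functional

Let $\mathcal Z$ be the manifold of triples $(x,z,v)$ with $x$ collision-free and
$$v^2=\prod_{i=1}^n(z-x_i).$$
Put $b_+=a_+$ and $b_-=-a_-$. Let $\mathcal P$ be the set of continuous paths $\mathbb R\to\mathcal Z$ for which $q(\pm t)$, $t\ge0$, is a $b_\pm$-tail. We usually omit $v$ from the notation. Convergence $q_k\to q$ in $\mathcal P$ means that $\sup|q_k-q|/(1+|t|)\to0$ and that $v_k\to v$ locally uniformly.

Write $D_\pm(t)=D_{b_\pm}(q(t\pm\cdot))$. For $s\le t$ set
$$\mathcal A(q)=u_{b_-}(q(s))+A(q|_{[s,t]})+u_{b_+}(q(t))+D_-(s)+D_+(t).\tag{3}$$
By Lemma 2.2(a), this does not depend on $s,t$. So $\mathcal A$ is invariant under time translation.

**Theorem 2.** There is $\varepsilon_0>0$, locally uniform in the heavy masses, such that for $\varepsilon<\varepsilon_0$ and all collision-free unit vectors $a_\pm$, the functional $\mathcal A$ has a local minimizer of finite action in $\mathcal P$.

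Sections 3–5 prove Theorem 2. Section 6 deduces Theorem 1.

## 3. The limit problem

It suffices to take an arbitrary sequence $\varepsilon\to0$, with arbitrary data $a_\pm=a_\pm^\varepsilon$, and to find local minimizers along a subsequence.

We write the proof for fixed heavy masses. It applies equally when they form a convergent sequence with positive limits, which gives local uniformity. Indeed, after identifying the spaces $E$ with $\mathbb C^n/\mathbb C$, the norms and the potentials $U$ differ from their limits by factors $1+o(1)$. We compare with the limit system only on intervals of bounded action.

By Lemma 2.2(b), we may assume that
$$b_\pm\to(P_\pm,Q_\pm)\in E\times\mathbb C,\qquad u_{b_\pm}\to u_\pm\ \text{ locally uniformly}.$$
The vectors $P_\pm$ may have collisions or vanish. From now on, constants may depend on these limits.

Define defects for $u_\pm$ using $A_0$ in place of $A$. They are nonnegative by the last part of Lemma 2.1. The Hölder bound and (2) persist, with $U$ in place of $W$. From every point there is a path on $[0,1]$ with zero defect: take a weak limit of rays and use lower semicontinuity.

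Since $|P_-|^2+|P_+|^2\le2<1.42^2$, we can choose $\gamma_e>\max(|P_{-,e}|,|P_{+,e}|)$ with $\sum\mu_e\gamma_e^2\le1.42^2$. The norm $\ell(x)=\sum\mu_e\gamma_er_e$ on $E$ then satisfies
$$|\langle P_\pm,x\rangle|\le\ell(x)\le1.42\,|x|.\tag{4}$$
Define three norms and three *phases*:
$$\ell_1=\ell_3=\ell,\quad \ell_2=\sum_ek_er_e,\qquad\lambda_1=\lambda_3=1.575>\frac\pi2,\quad\lambda_2=\lambda .$$
The small number $\lambda>0$ and the weights $k_e\in(1,2)$ will be chosen later. Constants in this section do not depend on them.

A *competitor* consists of:

- times $s_-\le t_0<t_1<t_2<t_3\le s_+$;
- a path $q$ on $[s_-,s_+]$ with $y=0$ and $x\ne0$ on $[t_0,t_3]$;
- a function $g\ge0$ in $L^2[t_0,t_3]$ such that, on $I_j=[t_{j-1},t_j]$,
$$\int_{I_j}\frac{g}{\ell_j(x)}\,dt\ge\lambda_j\qquad(j=1,2,3).$$

The function $g$ represents the speed $|\dot y|$ of the shuttling body. Put
$$F=u_-(q(s_-))+A_0(q)+u_+(q(s_+))+\tfrac12\int g^2,\qquad f=\inf F.$$
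Shrinking $[s_-,s_+]$ does not increase $F$, and extending it by zero-defect paths leaves $F$ unchanged. Since $u_\pm(0)=0$, passing through total collision costs at least $0$.

**Lemma 3.1.** There is $c_0>0$ such that $f\le-2c_0$ for all sufficiently small $\lambda$ and all $k$.

*Proof.* **Step 1: the functions $u_\pm$ near the origin.** Take a zero-defect path for $u_\pm$ starting at $0$. Its $y$-component is affine. By (M), its $x$-component is a solution leaving total collision.

By (S), along a common sequence $t\to0$ we have $x(t)/r\to p_\pm$, where $U(p_\pm)=|p_\pm|^2>0$. The action on $[0,t]$ is $\int_0^t(2U+O(1))=\sqrt{8r}\,|p_\pm|^2+o(\sqrt r)$. By the Hölder bound, along this sequence,
$$u_\pm(rp_\pm,0)=-\sqrt{8r}\,|p_\pm|^2+o(\sqrt r).\tag{5}$$

Put $\Sigma=|p_-|^2+|p_+|^2$. For large $R$ we shall find a path $x\ne0$ from $Rp_-$ to $Rp_+$, and a nondecreasing function $\varphi$ with total increase $9/2$, such that
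$$\int\tfrac12|\dot x|^2+\tfrac12|x|^2\dot\varphi^2+U(x)<\sqrt{8R}\;\Sigma.\tag{6}$$

**Step 2: an averaging inequality.** If $\alpha,\beta\in\mathbb C\setminus\{0\}$ and $\vartheta$ is uniform in $[-\pi,\pi]$, then
$$\mathbb E\int_0^1\frac{dt}{|(1-t)\alpha+te^{i\vartheta}\beta|}\le\frac{\pi}{2\sqrt{|\alpha||\beta|}}\le\frac\pi4\Big(\frac1{|\alpha|}+\frac1{|\beta|}\Big).\tag{7}$$
To see this, let $\psi$ be the angle between the two endpoints; it is uniform in $(0,\pi)$. Let $d$ be their distance, and define $h$ by $\tanh h=d/(|\alpha|+|\beta|)$. Direct integration shows that the integral is $2h/d$. The cosine rule gives
$$\cosh h=\frac{|\alpha|+|\beta|}{2\sqrt{|\alpha||\beta|}\cos(\psi/2)},\qquad \frac{2h}d=\frac{h/\sinh h}{\sqrt{|\alpha||\beta|}\cos(\psi/2)}.$$
Thus $h\ge h_0$, where $\cosh h_0=1/\cos(\psi/2)$. Since $h/\sinh h$ decreases, the integral is at most $h_0\coth h_0/\sqrt{|\alpha||\beta|}$. Finally $d\psi=2\,dh_0/\cosh h_0$, so
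$$\mathbb E\,[h_0\coth h_0]=\frac2\pi\int_0^\infty\frac{h\,dh}{\sinh h}=\frac\pi2 .$$

**Step 3: the test path.** It has three stages, and $\varphi$ increases by $3/2$ on each.

The first stage joins $Rp_-$ to $e^{-i\vartheta/2}p_-$ through points $\rho e^{i\theta}p_-$. Let $(\theta,\varphi)$ move along a straight segment, of length $\Theta=\frac12\sqrt{\vartheta^2+9}$, with arclength parameter $s$. The Lagrangian in (6) becomes that of the Kepler problem:
$$|p_-|^2\big(\tfrac12\dot\rho^2+\tfrac12\rho^2\dot s^2+1/\rho\big).$$
With the zero-energy parametrization, the action is $\sqrt8\,|p_-|^2$ times the Euclidean length of the curve $\sqrt\rho\,e^{is/2}$. Take this curve to be a straight segment. The cost is
$$\sqrt8\,|p_-|^2\big(\sqrt R-\cos(\Theta/2)+O(R^{-1/2})\big).$$
The third stage joins $e^{i\vartheta/2}p_+$ to $Rp_+$ in the same way. Since $\cos\sqrt t$ is convex on $[0,\pi^2]$, Jensen's inequality gives
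$$\sqrt8\;\mathbb E\cos(\Theta/2)\ge\sqrt8\cos\Big(\tfrac14\sqrt{\pi^2/3+9}\Big)>1.8.$$

In the second stage, $x$ moves from $e^{-i\vartheta/2}p_-$ to $e^{i\vartheta/2}p_+$ in time $1$, with $x$ and $\varphi$ affine in time. Almost surely $x$ avoids $0$. Cross terms between $p_-$ and $p_+$ average to zero, so the expected kinetic action is
$$\tfrac12\Sigma+\tfrac12\cdot\tfrac94\cdot\tfrac13\Sigma=\tfrac78\Sigma.$$
Applying (7) to each pair, the expected potential action is at most $\frac\pi4(U(p_-)+U(p_+))=\frac\pi4\Sigma$. Since
$$\frac78+\frac\pi4<1.67<1.8,$$
inequality (6) holds for large $R$ and some $\vartheta$.

**Step 4: rescaling.** Scale lengths by $r/R$ and time by $(r/R)^{3/2}$. Set $y=0$ and $g=|x|\dot\varphi$. The left side of (6) scales by $\sqrt{r/R}$, and the constant $\frac12$ in $A_0$ contributes $O(r^{3/2})$. By (5), $F<0$ for some small $r$.

Choose $I_1,I_2,I_3$ so that $\varphi$ increases on them by $2.24$, $0.02$ and $2.24$. By (4) and $2.24/1.42>1.575$, this is a competitor for all small $\lambda$ and all $k$. ∎

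**Lemma 3.2.** We have $f\ge-C$. If a competitor has $F\le0$, then $\sup_{I_2}|x|$, $A_0(q|_{I_2})$ and $\int g^2$ are at most $C$. So are the $u_+$-defect on $[t_1,s_+]$ and the $u_-$-defect of the reversed path on $[s_-,t_1]$.

*Proof.* We claim that
$$F_+:=A_0(q|_{[t_2,s_+]})+u_+(q(s_+))+\tfrac12\int_{I_3}g^2\ \ge\ c\,|x(t_2)|-C.\tag{8}$$
Assume $t_2=0$ and $s_+=t_3$, and put $\rho=1+|x(0)|$. We may suppose $F_+\le\rho$. Then the defect on $I_3$ and $\int_{I_3}g^2$ are at most $C\rho$. By (2),
$$|q(t)-q(0)-t(P_+,Q_+)|\le C\sqrt t\,(\rho+\sqrt t)^{1/2}\qquad(t\in I_3).$$

Let $\Lambda$ be a large constant. If $Q_+\ne0$, then $y=0$ forces $t_3\le\Lambda\rho$. If $Q_+=0$, then $|x(t)|\ge t/2$ for $t\ge\Lambda\rho$. By Cauchy–Schwarz, those times contribute at most $C\Lambda^{-1/2}$ to $\int g/\ell$.

Put $\theta_0=0.002$, so that $\lambda_3>\pi/2+2\theta_0$. In both cases, for $\Lambda$ large enough, the function
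$$\varphi(t)=-\theta_0+\int_0^t\frac g{\ell(x)}$$
reaches $\pi/2$ at some time $t'\le\min(t_3,\Lambda\rho)$. Moreover $|x(t')|\le C\rho$.

Let $P'=c\,x(0)/|x(0)|$, where $c\le1$ and $c|\cdot|\le\ell$. Set $p=P'\sin\varphi$ while $\varphi\le0$, and $p=P_+\sin\varphi$ afterwards. By (4), on $[0,t']$,
$$\frac d{dt}\langle p,x\rangle\le|\sin\varphi|\,|\dot x|+g\cos\varphi\le\tfrac12(|\dot x|^2+g^2+1).$$
Integrate this inequality. Use that the defect on $[t',t_3]$ is nonnegative, and that $u_+(q(t'))\ge-\langle P_+,x(t')\rangle-C\sqrt\rho$. We obtain $F_+\ge c\sin\theta_0\,|x(0)|-C\sqrt\rho$, which proves (8).

The analogous incoming quantity $F_-$ satisfies the same bound with $x(t_1)$. Since $F=F_-+F_++A_0(q|_{I_2})+\frac12\int_{I_2}g^2$, we get the lower bound on $f$ and the bounds on $I_2$. Finally, $F-(u_-+u_+)(q(t_1))$ is the sum of the two defects and $\frac12\int g^2$. ∎

Call a competitor *good* if $F\le f+\eta$. For $n\ge3$, the *shape* $X$ of a collision-free $x$ is given by $X_i=(x_i-x_1)/(x_2-x_1)$. We regard it as a point of $\mathbb C^{n-2}$.

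**Proposition 3.3.** One can choose $K,\delta,\lambda,k,\eta$ so that every good competitor satisfies:

(i) $r_e\ge2\delta$ on its whole domain, for all $e$;

(ii) $|x|\le K$ on $I_2$, $\int_{I_2}g\le K$, and $|I_2|\le1$.

There is also a *reference competitor* with $F\le f+\eta/10$. For $n\ge3$, there is a closed ball $B$ of collision-free shapes, with centre $X^0$, such that:

(iii) the reference competitor has its shapes on $I_2$ in $B$, and no good competitor has a shape in $\partial B$ on its interval $I_2$.

*Proof.* Take $\eta\le\min(c_0,1)$. For a good competitor, $(u_-+u_+)(q(t))\le F\le-c_0$. Hence $|x|\ge c$ on $[t_0,t_3]$.

(i) Extend the path by zero-defect paths of duration $1$ at both ends. By Lemma 3.2 and (2), $H\le C$ on every interval of length $2$.

Replace $x$ on $[t-\tau,t+\tau]$ by a fixed-end minimizer $x'$. Then $|x'-x|\le C\sqrt\tau$. For small $\tau$, replacing $g$ by $g\,\ell_j(x')/\ell_j(x)$ gives a competitor and changes $\int g^2$ by at most $C\sqrt\tau$. So the excess of $H(x)$ on this interval is at most $\eta+C\sqrt\tau$. Enlarging $C$ covers all $\tau\le1$. Lemma 2.3 now gives $\delta$, provided $\eta\le\eta_0$.

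For later use, we take $K_0$ in Lemma 2.3 so large that it also bounds $H$ on intervals of length $2$ along any $b$-tail with $D_b\le1$. This is possible by (2).

(ii) Lemma 3.2 gives $K$, and shows that $\tau:=|I_2|\le C$. By (2), $|x(t)|\ge\max(c,\frac12|t-t_1|-C)$ on $I_1$. Thus $\int_{I_1}\ell^{-2}\le C$, and Cauchy–Schwarz gives $\int_{I_1}g^2\ge c$.

Move $t_1$ to the midpoint of $I_2$ and change $g$ as follows.

- On the second half of the old $I_2$, put $g=C\lambda/\tau$. This supplies the phase $\lambda$ at cost at most $C\lambda^2/\tau$.
- On the first half, put $g=\gamma$, a small constant. This costs $\gamma^2\tau/4$ and supplies phase at least $c\gamma\tau$.
- On the old $I_1$, multiply $g$ by $1-c\gamma\tau/\lambda_1$. This saves at least $c'\gamma\tau$.

The result is a competitor. For small fixed $\gamma$ we get $c''\tau\le\eta+C\lambda^2/\tau$, and so
$$|I_2|\le C(\lambda+\eta).\tag{9}$$

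(iii) Regard $f$ as a function of $k$. If we replace $k$ by $k+h$ and multiply $g$ on $I_2$ by the ratio of the new norm to the old one, then $F$ changes by
$$h\cdot\rho+O(|h|^2),\qquad\text{where }\ \rho_e=\int_{I_2}g^2\,\frac{r_e}{\ell_2}.$$
So $f$ is Lipschitz. For given $\lambda$, choose a point $k$ where $f$ is differentiable. Good competitors satisfy $f(k+h)\le f(k)+\eta+h\cdot\rho+C|h|^2$ for all small $h$. Hence $\rho\to\nabla f(k)$ as $\eta\to0$, uniformly over good competitors. Also $k\cdot\rho=\int_{I_2}g^2\ge c\lambda^2$.

It follows that the $g^2$-weighted mean over $I_2$ of the vector $(r_e/\ell_2)_e$ tends to a fixed vector as $\eta\to0$. By (9), the oscillation of $(r_e/\ell_2)_e$ on $I_2$ is at most $C\sqrt{\lambda+\eta}$.

By (i) and (ii), the shapes in question lie in a compact set of collision-free shapes that is independent of $\lambda,k,\eta$. Fix $\rho_0>0$ smaller than one seventh of its distance to the collision shapes. Ratios of distances determine a shape up to complex conjugation. So, choosing first $\lambda$, then $k$, then $\eta$, we can arrange that any two shapes taken by good competitors on their intervals $I_2$ are less than $\rho_0$ apart, up to conjugation.

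Fix a reference competitor, and let $X^0$ be one of its shapes on $I_2$. Give $B$ the radius $6\rho_0$ if $|X^0-\overline{X^0}|\le4\rho_0$, and $2\rho_0$ otherwise. None of the shapes in question lies on $\partial B$. By connectedness, those of the reference competitor lie in $B$. ∎

## 4. The shuttling body

From now on $K,\delta,\lambda,k,\eta$ and $B$ are fixed. We shall choose $\beta$, $T$ and $L$, in that order, and then let $\varepsilon\to0$. Constants $C_T$ may depend on $T$, but not on $L$ or $\varepsilon$. The symbols $O$ and $o$ refer to $\varepsilon\to0$ with everything else fixed.

### Counting trips

For $e=(i,j)$, introduce the elliptic coordinate $\omega_e$ by
$$z=\tfrac12(x_i+x_j)+\tfrac12x_e\cos\omega_e,\qquad\nu_e=\operatorname{Re}\omega_e .$$
Near $z=x_i$, the function $\sqrt{z-x_i}$ is a local coordinate on the fibres of $\mathcal Z$. So $\omega_e$ is an unbranched multivalued function on $\mathcal Z$, with branches $\pm\omega_e+2\pi\mathbb Z$, and it can be continued along any path.

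We have $r_e\cos\nu_e=|z-x_i|-|z-x_j|$. The cosine has variation $2$ on every interval of length $\pi$. Differentiating, we find that on any time interval
$$|\Delta\nu_e|\le\pi+\pi\int\frac{|\dot z|+|\dot x_i|+|\dot x_j|}{r_e}\,dt.\tag{10}$$
Since $\nu_e$ is invariant under similarities, (10) also holds in any moving similarity frame.

### Choice of $\beta$ and $T$

Restrict the reference competitor to $[t_0,t_3]$ and denote it by $(x^*,g^*,t_j^*)$. Enlarge $g^*$ slightly and approximate it in $L^2$. We may then assume that $g^*$ is continuous and positive, that the three phase inequalities are strict, and that $F\le f+\eta/5$.

Reserve a short initial interval and a short final interval of $[t_0^*,t_3^*]$, called the *buffers*. Take them so short that the phase inequalities remain strict without them. Choose pairs $e_\pm$ with $P_{\pm,e_\pm}\ne0$ whenever $P_\pm\neq0$. Fix $\beta>0$ such that $\int g^*/r_{e_\pm}>2\beta$ over the corresponding buffer.

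Call $q\in\mathcal P$ *tame* if
$$\mathcal A(q)\le f+\eta/2,\qquad|q(0)|\le3K,\qquad r_e(t)\ge\delta\ \text{ for all }e,t.$$
The first two conditions and (3) give $D_\pm(0)\le C$. By (2), for $t\ge1$,
$$\Big|\frac{q(\pm t)}t-b_\pm\Big|+\int_t^\infty\Big|\frac d{ds}\frac{q(\pm s)}s\Big|\,ds\le Ct^{-1/4}.$$
Here the integral is estimated on dyadic intervals by Cauchy–Schwarz.

Apply (10) to $q(t)/|t|$. We can then fix $T\ge t_3^*-t_0^*+2$ so that, for small $\varepsilon$, every tame path satisfies the following on $\{\pm t\ge T-1\}$.

**(T1)** If $P_\pm\ne0$, then $\sigma|\nu_{e_\pm}(t)-\nu_{e_\pm}(\pm\infty)|\le\pi\beta/2$, and $\arg x_{e_\pm}$ varies by less than $1$.

**(T2)** If $P_\pm=0$, then $|z|\ge|x|/(4\sigma)$, and $\arg z$ varies by less than $1$.

### The program

Write $\ell_j=\sum_ek_{j,e}r_e$. The *program* is a list of $3p$ *blocks*, where $p=L\binom n2$. It consists of three groups $j=1,2,3$, each made of $L$ *cycles*. A cycle in group $j$ has one block for each pair $e$, and that block has phase $\lambda_jk_{j,e}/L$. Let $e_l$ and $\phi_l$ be the pair and the phase of block number $l$.

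A path *performs the program* if there are times $-T\le\tau_0\le\dots\le\tau_{3p}\le T$ such that
$$\sigma|\Delta\nu_{e_l}|\ge\pi\phi_l-\sqrt\sigma\quad\text{on }[\tau_{l-1},\tau_l],\ \text{ for every }l.$$
Its *middle interval* is $I=[\tau_p,\tau_{2p}]$.

**Lemma 4.1.** Let $L$ be large and then $\varepsilon$ small. Suppose that $q\in\mathcal P$ performs the program, that $\mathcal A(q)\le f+\eta/2$ and $|q(0)|\le3K$, and that all $r_e\ge\delta$ on $[\tau_0,\tau_{3p}]$. Then all $r_e\ge2\delta$ on $\mathbb R$, $|I|\le1$, and $|q|<3K$ on $I$. If $n\ge3$, then also $X\notin\partial B$ on $I$.

*Proof.* By (2), the action on $[-T-1,T+1]$ is at most $C_T$. By (10), $\int|\dot y|/r_{e_l}\ge\phi_l-o(1)$ on block $l$.

Each block contains a time at which $|y|\le\sqrt\sigma$. Otherwise $|z|\ge\sigma^{-1/2}$ throughout the block, so $|\dot\omega_{e_l}|\le C(|\dot z|/|z|+|\dot x|)$. This gives $\sigma|\Delta\nu_{e_l}|=O(\sqrt\sigma)$, a contradiction. Choose such times $t_0$ and $t_3$ in the first and last blocks, and set $[t_1,t_2]=I$.

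Consider a cycle of group $j$, and let $\theta$ be the largest oscillation of any $\log r_e$ during it. Compare each ratio $r_e/\ell_j$ with its value at one fixed time of the cycle. Since $\sum_ek_{j,e}r_e/\ell_j=1$, we get
$$\int_{\text{cycle}}\frac{|\dot y|}{\ell_j}\ge e^{-2\theta}\frac{\lambda_j}L-o(1).$$
The sum of $\theta$ over all cycles is at most $C_T$. Discarding the first and last cycles, we obtain $\int_{I_j}|\dot y|/\ell_j\ge\lambda_j(1-C_T/L)$.

Put $g=|\dot y|/(1-C_T/L)$. Replace $y$ by $0$ on $[t_0,t_3]$, by $y-y(t_0)$ before, and by $y-y(t_3)$ after. For $S=T$ and $S=T+1$ this gives a competitor on $[-S,S]$. By (3),
$$f\le F\le\mathcal A(q)-D_-(-S)-D_+(S)+C_T/L+o(1).$$
Choose $L$ and then $\varepsilon$ so that the last two terms total at most $\eta/4$. Then the competitor is good, and $D_-(-T)+D_+(T)\le3\eta/4$.

Proposition 3.3 gives $r_e\ge2\delta$ on $[-T-1,T+1]$. It also gives the assertions about $I$, since $|y|\le\sqrt\sigma+\int_Ig$ there.

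Now let $|t|\ge T+1$. On any subinterval of $[t-1,t+1]$, the excess of $H(x)$ is at most $3\eta/4+o(1)$. To see this, replace $x$ by a minimizer and adjust $y$ by Lemma 2.1; the new tail still has $D_b\ge0$. Lemma 2.3 therefore gives $r_e(t)\ge2\delta$. ∎

### Pieces of a comparison path

For large $L$, we can place the blocks of group $j$ in order as disjoint closed subintervals of $I_j^*$, outside the buffers, so that
$$\int_{\text{block }l}\frac{g^*}{r_{e_l}(x^*)}>\phi_l .$$
To do this, cut the available part of $I_j^*$ into $L$ intervals with equal $\int g^*/\ell_j$. Divide each one among the pairs in proportion to the values of $k_{j,e}r_e$ at one of its points. The intervals have length at most a constant times $1/L$, so the $r_e$ are nearly constant on each. The strict phase inequalities give the claim. Shrink the blocks slightly to leave *gaps* between consecutive blocks and buffers. Now fix $L$.

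Suppose $J\subset[t_0^*,t_3^*]$ is an interval with $\int_Jg^*/r_e>\phi$, where $e=(i,j)$. Choose an ellipse $\Gamma$ with foci $\pm1$ and length $4\gamma$, where $\gamma>1$ and $\gamma\phi<\int_Jg^*/r_e$. Parametrize it by arclength, and set
$$z=\tfrac12(x_i^*+x_j^*)+\tfrac12x_e^*\,\Gamma(s(t))+z_0,\qquad\dot s=\pm\frac{2g^*}{\sigma r_e}.$$
We call this a *loop piece*.

Choose the constant $z_0$ at random in a small fixed disc. With positive probability, the following hold for both orientations:

- the piece has no collision;
- its endpoints are at distance bounded below from the heavy bodies;
- $\int_J(W-U)=O(\varepsilon)$, by the estimate used in Lemma 2.1.

Fix such a $z_0$. Then
$$|\dot y|\le g^*+O(\sigma)|\dot x^*|,\qquad y=O(\sigma),\qquad|\Delta\nu_e|\ge\pi\phi/\sigma,$$
and the orientation determines the sign of $\Delta\nu_e$.

Below we join loop pieces across the gaps by *connectors*. These are paths $z$ that are bounded in $H^1$ and stay at distance bounded below from the heavy bodies. A connector adds $O(\varepsilon)$ to the action and changes each $\nu_e$ by $O(1)$. At $t_0^*$ and $t_3^*$ we attach rays, which are collision-free by (M). By (3), any path $q^*$ built in this way satisfies
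$$\mathcal A(q^*)\le f+\eta/5+o(1).\tag{11}$$
We put the time origin in $I_2^*$. If $q^*$ performs the program within $[t_0^*,t_3^*]$, then Lemma 4.1 shows that it is tame.

## 5. Proof of Theorem 2

For small $\varepsilon$ we define a nonempty class of *admissible* tame paths. We show that each has a time translate that is *strictly admissible*, meaning that no constraint on its position is active.

### Two heavy bodies

Let $n=2$ and $\bar x=\frac12(x_1+x_2)$. For a suitable branch of $\omega$, we have $z-\bar x+v=\frac12x_{12}e^{i\omega}\ne0$. Let $\Phi$ be a continuous argument of this function, so that $\Delta\Phi=\Delta\nu+\Delta\arg x_{12}$. Put $\phi_*=\sum_l\phi_l$. A tame path is *admissible* if:

1. $\sigma|\Phi(+\infty)-\Phi(-\infty)|\ge\pi(\phi_*+2\beta)$;
2. at each end where $P_\pm=0$, the limit of $v/(z-\bar x)$ is near $+1$. (It is always near $+1$ or $-1$ there.)

It is *strictly admissible* if moreover $|q(0)|<3K$ and $r_{12}\ge2\delta$.

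To construct an admissible path, use a single loop piece with $\phi=\phi_*+3\beta$ on an interval slightly smaller than $[t_0^*,t_3^*]$. Fix collision-free values of $z(t_0^*)$ and $z(t_3^*)$, and attach rays. Choose the sign of $v$ on each ray so that condition 2 holds. Join the rays to the loop by connectors in $\mathcal Z$; going once around $x_1$ changes the sign of $v$ if needed. Orient the loop so that its contribution to $\Delta\Phi$ has the same sign as the total contribution of the rays. This path performs the program and is admissible.

Now let $q$ be any admissible path. By (T1), (T2) and condition 2, each of the two tails $|t|\ge T$ contributes at most $\pi\beta/(2\sigma)+O(1)$ to $|\Delta\Phi|$. On $[-T,T]$, $\arg x_{12}$ varies by at most $C_T$. Hence $\sigma|\Delta\nu|\ge\pi\phi_*$ on $[-T,T]$, and $q$ performs the program by the intermediate value theorem. By Lemma 4.1, moving the time origin into $I$ makes $q$ strictly admissible.

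### Three or more heavy bodies

Now we must also record the order in which pairs are visited.

**Freezing the heavy bodies.** Use the coordinate $Z=(z-x_1)/(x_2-x_1)$. For $X$ near $B$, choose a smooth family of compactly supported diffeomorphisms $\Psi_X$ of $\mathbb C$, with $\Psi_X(X_i^0)=X_i$ and $\Psi_{X^0}=\mathrm{id}$.

Using a partition of unity on the space of collision-free shapes, choose vector fields $\mathcal V(X,\dot X)$ on $\mathbb C$ such that:

- $\mathcal V$ is smooth, and linear in $\dot X$;
- its support is compact, locally uniformly in $X$;
- its value at $X_i$ is $\dot X_i$;
- over $B$ it generates the family $\Psi_X$.

For a path with $X(0)\in B$, integrate $\mathcal V$ starting from $\Psi_{X(0)}$. This gives diffeomorphisms $\Psi_t$ with $\Psi_t(X_i^0)=X_i(t)$, and they lift to the branched double covers. So a path in $\mathcal P$ determines a path over $\zeta(t)=\Psi_t^{-1}(Z(t))$ in the fixed surface
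$$S=\Big\{(\zeta,v):v^2=\prod_i(\zeta-X_i^0)\Big\},$$
up to the sign of $v$. A *development* is a lift $\tilde\zeta$ of either choice to the universal cover $\tilde S$.

Fix a branch $\nu_e^0$ of $\nu_e$ on $\tilde S$ for the shape $X^0$. Transporting it along the segment from $X^0$ to $X(0)$ selects a branch $\nu_e(t)$ along each development.

For tame paths, $X|_{[-T-1,T+1]}$ has length at most $C_T$ and lies in a fixed compact set. Applying (10) in the frame $Z$, with $\tilde\zeta$ held fixed, gives
$$|\nu_e(t)-\nu_e^0(\tilde\zeta(t))|\le C_T\qquad(|t|\le T+1).\tag{12}$$
For these times, $\Psi_t$ is the identity outside a disc $\{|\zeta|\le R_T\}$. We take this disc to contain all $X_i^0$ in its interior, and to be independent of the tame path.

**Gates.** Cut the plane along disjoint parallel half-lines issuing from the points $X_i^0$, in a direction parallel to no $X_i^0-X_j^0$. The preimage of cut $i$ in $\tilde S$ is a union of properly embedded lines, which we call *gates with label $i$*.

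The gates divide $\tilde S$ into copies of the cut plane, called *sheets*. The dual graph is a tree, and each label occurs exactly once at each vertex. So every gate separates $\tilde S$. An edge path in the tree is a geodesic exactly when its word of labels is *reduced*, that is, has no two consecutive equal letters.

The function $\nu_e^0$ takes values in $\pi\mathbb Z$ only over the line through the pair $e$, and a cut meets that line at most once. Hence $\nu_e^0$ oscillates by at most $4\pi$ on any gate.

**The comparison path.** Put a loop piece on every block, with its pair $e_l$ and phase $\phi_l$. Put one on each buffer, with pair $e_\pm$ and phase $2\beta$, using the same outer endpoint for both orientations. Attach rays at these outer endpoints. Orient each buffer so that its change of $\nu_{e_\pm}$ has the same sign as the change along the adjacent ray. Place time $0$ in the gap between blocks $p+1$ and $p+2$.

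On $[-T,T]$ we now have $3p+2$ pieces. The first and last consist of a buffer and part of a ray. Each piece has a reduced word: that of the tree geodesic from its initial sheet to its final sheet.

Join consecutive pieces by connectors that cross exactly one cut. Make two exceptions. The first connector crosses four cuts, with labels $i,i',i,i''$. The last crosses four cuts in the reverse pattern. Since $n\ge3$, the labels can be chosen so that the concatenation of all the words is reduced.

Fix a development $\tilde\zeta^*$ of the resulting path $q^*$. Let $G_0,\dots,G_{3p}$ be the gates crossed by the connectors. For $G_0$ take the last gate of the first connector, and for $G_{3p}$ the first gate of the last connector. Arrange that $G_{p+1}$ is crossed at time $0$.

These gates occur in order along a geodesic of the tree, so each has a side *before* it and a side *after* it. The path $q^*$ performs the program and is therefore tame. By (12),
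$$\sigma|\nu^0_{e_l}(\xi)-\nu^0_{e_l}(\xi')|\ge\pi\phi_l-O(\sigma)\qquad(\xi\in G_{l-1},\ \xi'\in G_l).\tag{13}$$

Suppose $P_-=0$. By (T2), $\tilde\zeta^*(-T)$ lies in a component $\Omega_-$ of the preimage of $\{|\zeta|>R_T\}$. This component does not meet $G_0$. Indeed, the reduced word of a path in $\Omega_-$ follows the cyclic order of the cuts, or its reverse. Since $n\ge3$, it cannot contain $i,i',i$. If $P_+=0$, define $\Omega_+$ in the same way; it does not meet $G_{3p}$.

Finally, fix points $\xi_-\in G_0$ and $\xi_+\in G_{3p}$.

**Admissible paths.** A tame path with $X(0)\in B$ is *admissible* if it has a development such that:

1. $\tilde\zeta(-T)$ is on or before $G_0$, $\tilde\zeta(0)$ is on or between $G_p$ and $G_{2p}$, and $\tilde\zeta(T)$ is on or after $G_{3p}$;
2. at an end with $P_\pm\ne0$, we have $\sigma|\nu_{e_\pm}(\pm\infty)-\nu_{e_\pm}^0(\xi_\pm)|\ge\pi\beta$;
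3. at an end with $P_\pm=0$, we have $\tilde\zeta(\pm T)\in\Omega_\pm$.

It is *strictly admissible* if moreover $|q(0)|<3K$, all $r_e\ge2\delta$, $X(0)\notin\partial B$, and the three points in condition 1 are off the gates named there. By construction, $q^*$ is admissible.

Let $q$ be admissible. For $l<2p$, let $\tau_l$ be the first time in $[-T,T]$ at which $\tilde\zeta$ meets $G_l$. For $l\ge2p$, let it be the last such time. Since gates separate, these times exist, are ordered, and satisfy $0\in I=[\tau_p,\tau_{2p}]$. By (12) and (13), $q$ performs the program. Lemma 4.1 shows that $I\subset[-1,1]$ and that $X$ stays in the interior of $B$ on $I$.

Moreover, $\tilde\zeta$ does not meet $G_0$ during $[-T-1,-T+1]$. If $P_-\ne0$, this follows from condition 2, (T1) and (12). If $P_-=0$, then (T2) keeps $\tilde\zeta$ in $\Omega_-$. Likewise, $\tilde\zeta$ does not meet $G_{3p}$ during $[T-1,T+1]$.

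Move the time origin to $\tau_{p+1}\in I$. Since $\Psi_t=\Psi_{X(t)}$ on $I$, the development and the branches $\nu_e$ are merely shifted in time. By Lemma 4.1 and the preceding paragraph, the translated path is strictly admissible.

### Minimization

Let $n\ge2$, fix a small $\varepsilon$, and take a minimizing sequence of admissible paths. By coercivity of $J_{b_\pm}$, the functions $\dot q-a_\pm$ are bounded in $L^2$ on the respective half-lines. Continuous square roots of an equicontinuous family are equicontinuous. So a subsequence converges in $\mathcal P$, and $\mathcal A$ is lower semicontinuous along it.

Consider any convergent sequence in $\mathcal P$ with bounded action. The values of $\nu_e$, $\Phi$ and $v/(z-\bar x)$ at $\pm\infty$ converge, because $b_\pm$ are collision-free. They lie in discrete sets, so they are eventually constant.

For $n\ge3$, the maps $\Psi_t$ converge too, because their equation is linear in $\dot X$, which converges weakly in $L^2_{\rm loc}$. The developments of admissible paths meet $G_0$ during $[-T,T]$ at points of a compact set, so they converge along a subsequence.

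Two conclusions follow. First, limits of admissible paths are admissible. So a minimizer $q$ exists, and after a time translation it is strictly admissible. Second, any sequence $q_k\to q$ with $\mathcal A(q_k)\le\mathcal A(q)$ is eventually admissible. For the constraint $r_e\ge\delta$, we use here that along $q$ each $r_e$ is at least $2\delta$ and grows linearly at infinity.

Hence $q$ is a local minimizer in $\mathcal P$. This proves Theorem 2. ∎

## 6. Proof of Theorem 1

### Part (a)

We show that every local minimizer $q$ of finite action is a regularized solution.

We may replace a short arc of $q$ by a nearby arc in $\mathcal Z$ of any short duration, shifting one tail in time. By Maupertuis' principle, $q$ has energy $\frac12$ almost everywhere, and its short arcs minimize length for the metric $(2W+1)|dq|^2$. So it solves Newton's equations away from collisions. The heavy bodies never collide, by the definition of $\mathcal P$.

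Near a collision of bodies $0$ and $i$, write $z-x_i=w^2$. Let $\chi\in\mathbb R^{2n-2}$ be the remaining orthonormal Jacobi coordinates, and let $m$ be the reduced mass of the pair. Then $(w,\chi)$ are local coordinates on $\mathcal Z$, and $W+\frac12=\kappa(w,\chi)/|w|^2$ with $\kappa$ analytic and positive. The metric is
$$2\kappa\Big(4m|dw|^2+\frac{|d\chi|^2}{|w|^2}\Big).$$
This is the rank-varying sub-Riemannian metric generated by the smooth vector fields
$$(8m\kappa)^{-1/2}\partial_{w_a},\qquad(2\kappa)^{-1/2}w_a\partial_{\chi_b},\qquad\text{where }w=w_1+iw_2.$$

Paths of finite action are horizontal and have finite length. In particular, $w$ is absolutely continuous because $|\frac d{dt}w^2|/|w|$ is integrable. Conversely, a horizontal curve of finite length can be parametrized with energy $\frac12$, and its action then equals its length.

By the maximum principle [ABB, Ch. 3], a length minimizer is the projection of a normal or an abnormal extremal. An abnormal covector is nonzero and annihilates all the generating fields. This forces $w\equiv0$, which is impossible for a path of finite action. Normal extremals of unit speed are the characteristics of the hypersurface
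$$\frac{|p_w|^2}{8m}+\frac{|w|^2|p_\chi|^2}2-\kappa=0.$$
These are exactly the Levi-Civita regularized solutions of energy $\frac12$.

At $w=0$ we have $p_w\ne0$, so collisions are isolated. Since $q(t)/t\to a_\pm$, there are finitely many of them and $\ddot q=O(t^{-2})$. Hence $\dot q\to a_\pm$. With Theorem 2, this proves (a).

### Part (b)

Fix $a_-$. By (C), the orbits with past velocity $a_-$ are covered by countably many analytic families $q_\alpha$, with $\alpha$ in an open subset of $\mathbb R^{2n-1}$. We obtain them from the incoming crossings of large spheres $|q|=\text{const}$, so distinct parameters in a family give distinct orbits.

Continue these orbits through binary collisions by the regularized flow. Those that are bi-hyperbolic with finitely many such collisions form an open set of parameters, on which $\alpha\mapsto a_+$ is analytic. The target sphere also has dimension $2n-1$.

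We claim that the set $\mathcal N$ of parameters whose orbit has a collision and is a local minimizer, for its own value of $a_+$, has measure zero.

It suffices to work on a small ball $O$ about a point of $\mathcal N$, and to consider one of the finitely many collisions of that orbit. The nearby orbits cross a fixed real hyperplane containing $\{w=0\}$ transversally. The crossing point $(w(\alpha),\chi(\alpha))$ depends analytically on $\alpha$. If $w\not\equiv0$, its zero set has measure zero, and we are done.

Suppose that $w\equiv0$ on $O$. Let $s(\alpha)$ be the value of $J_{b_-}$ on the reversed incoming part of $q_\alpha$, starting at this collision. By (C) and dominated convergence, $s$ is continuous.

Let $\alpha\in\mathcal N\cap O$. Suppose that $\alpha'$ is sufficiently close to $\alpha$, with $\chi(\alpha')=\chi(\alpha)$ and $s(\alpha')\le s(\alpha)$. Follow $q_{\alpha'}$ up to the collision and $q_\alpha$ after it. This path is close to $q_\alpha$ in $\mathcal P$ and has no larger action, so it is also a local minimizer. By the proof of (a), it is a regularized solution. Uniqueness for the regularized flow gives $\alpha'=\alpha$.

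Thus every point of $\mathcal N\cap O$ is a strict local minimum of $s$ on its fibre of $\chi:O\to\mathbb R^{2n-2}$. The set of all such strict minima is Borel: for each radius, the points that fail to be strict minima within that radius form the projection of a $\sigma$-compact set. This Borel set meets each fibre in a countable set. Outside a null set, the analytic map $\chi$ has constant rank, which is less than $\dim O=2n-1$. The rank theorem and Fubini's theorem prove the claim.

The image of $\mathcal N$ under $\alpha\mapsto a_+$ therefore has measure zero. By Theorem 2, every collision-free $a_+$ is attained by a local minimizer. So almost every $a_+$ is attained by a collision-free orbit.

The parameters of collision-free bi-hyperbolic orbits form an open set. By Sard's theorem, almost every value attained on it is a regular value, and hence an interior point of its image. The interior of the image is thus an open set of full measure. ∎
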